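\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Approximation Schemes for Pandora's Box with a Hidden Common State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Pandora's Box with values that are independent given a hidden state, which is one of $m$ possibilities. Boxes are opened adaptively, and the goal is to minimize the opening costs plus the smallest value found. Every box also carries information about the others, so Weitzman's index rule is no longer optimal. Chawla, Gergatsouli, McMahan and Tzamos gave a constant-factor approximation for fixed $m$, assuming that any two distributions of the same box are equal or far apart.

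We give a $(1+\epsilon)$-approximation of the optimal fully adaptive policy in time $f(m,\epsilon)\poly(N)$, where $N$ is the input length, with no separation assumption. Our main result removes the dependence on $m$ for affiliated values: if the boxes have monotone likelihood ratios, the running time is $f(\epsilon)\poly(N)$ for any number of states. The proof rounds the effect of a box per unit of cost to one of a few directions, and shows that the boxes of each direction may be opened in a fixed order. For affiliated values it then shows that constantly many quantiles of the prior represent it for all policies at once, up to the moment when learning stops being useful.
\end{abstract}

\section{Introduction}

In Pandora's Box, a searcher pays to inspect alternatives and finally keeps the best one seen. Weitzman \cite{Wei} solved the problem exactly for independent values, and listed learning about correlated distributions among the things his model leaves out. Such learning is present in most applications. A buyer who receives two high quotes concludes that the whole market is expensive, and this changes both which seller to try next and when to stop.

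The standard way to express this is a hidden state common to all the boxes. In computer science this gives a mixture of product distributions. In economics one usually assumes also that the states are ordered and that higher values are evidence for higher states, which is the basic example of affiliation \cite{MW}. In both cases the searcher must trade finding a good value against learning the state.

\myparagraph{The Model.} A state $Z\in[m]$ is drawn from a known prior $\nu$ and is not observed. Box $i\in[n]$ has a cost $c_i\ge0$ and a finite set of outcomes, and each outcome $x$ has a value $v(x)\in[0,\infty)$. Given $Z=z$, the outcomes of the boxes are independent with known laws $P_{i,z}$. All data are rational and listed explicitly, and $N$ is their total length.

A policy opens boxes one at a time, each at most once. It may base the next box and the decision to stop on everything seen so far. If it opens the set $T$ and sees the outcomes $x_i$, then
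\[
\loss=\sum_{i\in T}c_i+\min_{i\in T}v(x_i).
\]
We write $\OPT$ for the least expected loss of a policy. Our algorithms are randomized policies, and their running time is the expected total computation during a run.

An instance is \emph{affiliated} if the outcomes of each box are totally ordered, $v$ is nondecreasing in this order, and
\begin{equation}\label{eq:mlr}\tag{MLR}
P_{i,z}(x)\,P_{i,z'}(x')\ \ge\ P_{i,z}(x')\,P_{i,z'}(x)\qquad\text{whenever } z<z' \text{ and } x<x'.
\end{equation}
This covers one-parameter exponential families, values equal to the state plus log-concave noise, and values that are nondecreasing functions of the state. Different boxes may be of different kinds, and probabilities may be zero.

\myparagraph{Related work.} Search with learning has been studied in economics since Rothschild \cite{Rot}; see also \cite{BS,Adam}. These papers identify conditions under which reservation rules stay optimal. Chawla et al.\ \cite{CGTTZ} began the study of approximation under general correlations, against the weaker benchmark of policies with a fixed opening order. Their constant was improved in \cite{GT}, and the tight factor is $4$ \cite{BHZ}. The survey \cite{BC} covers other variants.

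The closest work is by Chawla, Gergatsouli, McMahan and Tzamos \cite{CGMT}, who compete with fully adaptive policies, as we do. They obtain an $O(\log m)$-approximation when the state determines all the values. For mixtures of $m$ product distributions they obtain a constant factor in time $n^{\tilde O(m^2/\gamma^2)}$, provided that any two laws of the same box are identical or at total variation distance at least $\gamma$. Some restriction on the instance is needed for an approximation scheme, because the general problem contains Min-Sum Set Cover, which is NP-hard to approximate within any factor below $4$ \cite{FLT}. The approximation schemes for adaptive stochastic problems in \cite{LY,FLX,SS} assume independent items.

\myparagraph{Our results.} We show that both standard models of a common state can be approximated arbitrarily well.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a randomized policy with expected loss at most $(1+\epsilon)\OPT$ and running time
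\begin{enumerate}
\item[(a)] $f(\epsilon)\poly(N)$ on affiliated instances with any number of states;
\item[(b)] $f(m,\epsilon)\poly(N)$ on arbitrary instances with $m$ states.
\end{enumerate}
In both cases $f$ is computable and the degree of the polynomial is an absolute constant.
\end{theorem}

Part (b) improves the constant factor of \cite{CGMT} to $1+\epsilon$, drops the separation assumption, and takes $m$ out of the exponent of $n$. For part (a) we know of no earlier constant-factor approximation. Neither part restricts the costs, the range of the values or the prior. The functions $f$ are very large, and we have not tried to optimize them.

\myparagraph{High-level outline.} Most of the work concerns additive error when a free outside option bounds the optimal loss. We start with \emph{tame} instances, where the information in a box and its chance of improving the value are both bounded by a multiple of its cost (Section~\ref{sec:bundle}). For few states, we describe a box by a short vector and round this vector to one of constantly many directions. It then suffices to open a prefix of a fixed list for each direction. Rounding to few directions so that only prefixes matter is a technique of Molinaro and Ravi \cite{MR} for packing LPs, and additive signatures for adaptive policies appear in \cite{LY}. The obstacle here is that two boxes with the same direction need not simulate each other. We compare them only through smoothed value functions, a device from the approximation of controlled diffusions \cite{Kry}.

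For affiliated instances with many states we cut the states into constantly many intervals, so that knowing the interval is almost as good as knowing the state (Section~\ref{sec:quantile}). Some outcomes reveal the interval. Until one of them appears, no policy can distinguish the prior from a constant-size set of its quantiles.

Next we make a general instance tame by a cheap initial round of openings (Section~\ref{sec:screen}). Finally, a sequence of growing outside options turns the additive guarantee into a multiplicative one (Section~\ref{sec:stage}).

\section{Bundled search for tame instances with few states}\label{sec:bundle}

Fix $\epsilon\le1/4$ such that $B=1/\epsilon$ is an integer. The notation $O(\cdot)$ hides only absolute constants. Until Section~\ref{sec:stage} every instance has an \emph{outside option} $y_0\le1$, a value that is available for free. We write $y$ for the best value available so far.

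We also assume that the instance is \emph{normalized}: costs lie in $(0,1]$, and $y_0$ and all values lie in $\{0,\epsilon,\dots,1\}$. If costs are positive, this can be arranged at additive error $\epsilon$. We drop the boxes of cost above $1$, which are never useful, cap the values at $1$, and round the values and $y_0$ up. Outcomes keep their identities, so no information is lost.

A policy has \emph{budget} $b$ if it never spends more than $b$ on openings. If a policy meets an outcome that is impossible in the instance it was designed for, it stops. Markov's inequality gives the following.

\begin{observation}\label{obs:budget}
If a policy has expected loss $\ell$, then stopping it just before its spending would exceed $b$ adds at most $\ell/b$ to its expected loss.
\end{observation}

We measure information by the squared Hellinger distance $h(P,Q)=1-\sum_x\sqrt{P(x)Q(x)}$, and write $h_i(z,z')=h(P_{i,z},P_{i,z'})$. Appendix~\ref{app:facts} collects the facts about $h$ that we use.

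\begin{definition}[Tame]
An instance is \emph{$K$-tame} if $h_i(z,z')\le Kc_i$ and $P_{i,z}(v<y_0)\le Kc_i$ for all $i,z,z'$.
\end{definition}

\begin{theorem}\label{thm:bundle}
On $K$-tame instances, Bundled Search has budget $B$, expected loss at most $\OPT+O(\epsilon)$, and running time $f(m,K,\epsilon)\poly(N)$.
\end{theorem}

In this section and its proofs, a \emph{constant} is a computable function of $m$, $K$ and $\epsilon$.

\subsection{Boxes as operators}

We represent beliefs by vectors $\lambda\in\mathbb{R}^m_{\ge0}$. We write $\|\lambda\|$ for the $\ell_1$ norm and $\circ$ for the coordinatewise product. The \emph{$\lambda$-loss} of a policy is $\sum_z\lambda_z\E_z[\loss]$, where $\E_z$ conditions on $Z=z$.

Consider continuous functions $g(\lambda,y)$, with $y\in\{0,\epsilon,\dots,y_0\}$, that are positively homogeneous in $\lambda$. Let $|g|_*=\sup_{\lambda\ne0,y}|g(\lambda,y)|/\|\lambda\|$. With $P_i(x)=(P_{i,z}(x))_z$, opening box $i$ acts on such functions by
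\[
(\cA_ig)(\lambda,y)=\sum_x g\bigl(\lambda\circ P_i(x),\min\{y,v(x)\}\bigr).
\]
If $\lambda$ is the current posterior, this is the expectation of $g$ at the next posterior and the next best value. These operators commute, and for a set of boxes $D$ we write $\cA_D=\prod_{i\in D}\cA_i$ and $c_D=\sum_{i\in D}c_i$.

Call $g$ a \emph{value function} if $0\le g(\lambda,y)\le\|\lambda\|$ and
\begin{equation}\label{eq:modulus}
|g(\lambda,y)-g(\lambda',y)|\le\frac{\max\{\|\lambda\|,\|\lambda'\|\}}{b}+(b+1)\|\lambda-\lambda'\|\qquad\text{for all } b\ge1.
\end{equation}
The least $\lambda$-loss with outside option $y$ is a value function. To see this, impose budget $b$ on a policy that is optimal for one of the two beliefs. Its loss is then at most $b+1$ in every state, and we evaluate it at the other belief.

In a tame instance, a cheap set of boxes can be replaced by coin flips.

\begin{lemma}\label{lem:delete}
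There is a computable function $\omega$, depending only on $K$, with $\omega(\eta)\to0$ as $\eta\to0$ and with the following property. Let $c_D\le\eta$, and consider a policy of $\lambda$-loss at most $\|\lambda\|$ that uses the outcomes of $D$, whether or not it pays for them. Then a policy that simulates these outcomes, and otherwise follows the given one or stops early, has $\lambda$-loss larger by at most $\omega(\eta)\|\lambda\|$.
\end{lemma}

\subsection{Rounding to few directions}

Value functions have kinks, which can magnify small differences between boxes. To remove them, fix a three times continuously differentiable, piecewise polynomial density $\varphi$ supported on $[1-\epsilon,1]$. Let $\xi$ have $m$ independent coordinates with this density, and define
\[
(\cS g)(\lambda,y)=\E\,g(\lambda\circ\xi,y).
\]
The operator $\cS$ preserves inequalities and commutes with every $\cA_i$.

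\begin{lemma}\label{lem:types}
There is a constant $C$ such that $|(\cA_i-I)\cS g|_*\le Cc_i|g|_*$ for all $i$ and $g$. Moreover, the boxes can be partitioned efficiently into a constant number $t$ of \emph{types} such that, for boxes $i,j$ of the same type and every value function $g$,
\[
\Bigl|\frac{(\cA_i-I)\cS g}{c_i}-\frac{(\cA_j-I)\cS g}{c_j}\Bigr|_*\le\epsilon.
\]
\end{lemma}

The proof splits the outcomes into those that barely move the belief and the remaining rare ones. The first kind matters only through a covariance matrix, and the second through a histogram. This is the division into Gaussian and Poisson parts familiar from Le Cam's theory of experiments \cite{LeCam}.

\subsection{Prefixes suffice}

Let $\delta=\epsilon/(1+C)$, and choose a constant $\eta>0$ so small that
\begin{equation}\label{eq:eta}
C\bigl(\omega(2\eta)+2\eta\bigr)\le\epsilon\qquad\text{and}\qquad\omega(t\eta)\le\epsilon.
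\end{equation}
A box is \emph{small} if $c_i\le\delta\eta$, and \emph{large} otherwise. The small boxes of one type form a \emph{class}. We cut this class greedily into \emph{bundles} of cost in $[\eta,(1+\delta)\eta]$ and discard the remainder, whose cost is below $\eta$. The large boxes of one type are divided into constantly many classes, within which costs differ by a factor of at most $1+\delta$. Each large box is a bundle by itself.

Order the bundles of each class arbitrarily. A policy is \emph{bundled} if at every step it either stops or opens the whole next bundle of some class.

\begin{lemma}\label{lem:prefix}
Some bundled policy has expected loss at most $\OPT+O(\epsilon)$.
\end{lemma}

\myparagraph{Algorithm Bundled Search.} We optimize over bundled policies of budget $B$ by sparse sampling \cite{KMN}. Such policies have at most $H=\lceil B/(\delta\eta)\rceil$ steps and choose among a constant number $A$ of classes. To estimate the optimal remaining loss at a history, draw $s$ samples from the posterior law of the outcomes of each affordable next bundle. Estimate the remaining loss after each sample recursively, average these estimates, and add the cost of the bundle. Return the least of these numbers and $y$. At each real step, the algorithm takes the action attaining this minimum, using fresh samples.

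Optimal remaining losses lie in $[0,1]$. Hence the expected largest error over the actions, with $d$ steps left, satisfies $e_d\le A(e_{d-1}+s^{-1/2})$, where $e_0=0$. Each decision loses at most $2e_H$ in expectation, so a constant $s$ makes the total at most $\epsilon$. The number of samples is constant, and posteriors are computable in polynomial time. With Lemma~\ref{lem:prefix} and Observation~\ref{obs:budget}, this proves Theorem~\ref{thm:bundle}.

\section{Quantile search}\label{sec:quantile}

We now remove the dependence on $m$ for affiliated instances.

\begin{theorem}\label{thm:quantile}
On $K$-tame affiliated instances, Quantile Search has budget $2B$, expected loss at most $\OPT+O(\epsilon)$, and running time $f(K,\epsilon)\poly(N)$.
\end{theorem}

\myparagraph{Witness states.} Let $f_z(S,y)$ be the optimal loss when the state is known to be $z$, the unopened boxes are $S$, and the best value is $y$. It is attained by Weitzman's policy for $z$. The next lemma says that constantly many of these policies serve all the states, even after an arbitrary adaptive history. It does not need tameness.

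\begin{lemma}\label{lem:witness}
In an affiliated instance, the states can be partitioned efficiently into $\beta\le3/\epsilon^2$ intervals, called \emph{blocks}, with the following properties. Let $\bar z$ be the largest state in the block of $z$.
\begin{enumerate}
\item[(i)] In state $z$, Weitzman's policy for $\bar z$ started from any $(S,y)$ has expected loss at most $f_{\bar z}(S,y)$.
\item[(ii)] Run any policy in state $z$, and let $(S,y)$ be where it stops. Then $\Delta=f_{\bar z}(S,y)-f_z(S,y)$ is nonnegative and $\E_z\Delta\le2\epsilon$.
\end{enumerate}
\end{lemma}

To \emph{finish for a block} means to run Weitzman's policy for its largest state, with a fresh budget $B$. If the block contains the true state $z$, this has expected loss at most $f_{\bar z}(S,y)+\epsilon$. In any case its loss is at most $B+1$.

\myparagraph{Revealing outcomes.} We cannot simply replace the prior by a few quantiles, since one expensive box may identify the state exactly. However, such a box also identifies the block, and then we can finish.

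Call box $i$ \emph{sharp} if $c_i>1/(8K)$. For an outcome $x$ of a sharp box, let $p^*(x)=\max_zP_{i,z}(x)$, and ignore outcomes with $p^*(x)=0$. Assign $x$ to the block containing the largest maximizing state. Choose an integer $L$ with $8KB\beta e^{-L}\le\epsilon^2$.

\begin{definition}[Revealing]
An outcome $x$ of a sharp box \emph{reveals} its block if, among the outcomes assigned to that block, those below $x$ and those above $x$ each have total $p^*$-weight at least $L$.
\end{definition}

We \emph{censor} a sharp box by merging all revealing outcomes with the same block and the same value into one outcome. Other boxes are unchanged. Let $\tilde P_{i,z}$ and $\tilde h_i$ denote the censored laws and their distances.

\begin{lemma}\label{lem:censor}
In every state, a policy of budget $B$ sees an outcome that reveals a wrong block with probability at most $\epsilon^2$. The censored laws satisfy \eqref{eq:mlr}. Moreover, there are laws $Q_i$ and a number $C'$, depending only on $K$ and $\epsilon$, such that for all $i$:
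\begin{enumerate}
\item[(i)] $\sum_x\tilde P_{i,z}(x)^2/Q_i(x)\le1+C'c_i$ for every $z$;
\item[(ii)] $\sum_k\tilde h_i(z_{k-1},z_k)\le C'c_i$ for every sequence $z_0\le z_1\le z_2\le\cdots$.
\end{enumerate}
\end{lemma}

Property (ii) says that a fixed affordable set of boxes separates few pairs of consecutive quantiles. Property (i) limits how well a policy can aim its choices at the true state.

For a policy $\pi$ of budget $B$, let $\pi^\circ$ be $\pi$ stopped at its first revealing outcome. Define $\score(\pi)$ as the spending of $\pi^\circ$ plus a terminal term. This term is $f_u(S,y)$ if the block with largest state $u$ was revealed, and $y$ if none was. Let $\zeta:(0,1]\to[m]$ be the quantile function of $\nu$, and let $\nu_M$ put mass $1/M$ on each of $\zeta(1/M),\dots,\zeta(M/M)$.

\begin{lemma}\label{lem:transfer}
There is $M$, depending only on $K$ and $\epsilon$, such that every policy $\pi$ of budget $B$ satisfies $|\E_\nu\score(\pi)-\E_{\nu_M}\score(\pi)|\le2\epsilon$.
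\end{lemma}

\myparagraph{Algorithm Quantile Search.} Run Bundled Search for the prior $\nu_M$, which has at most $M$ states, opening each bundle one box at a time. If an outcome reveals a block, finish for that block.

To prove Theorem~\ref{thm:quantile}, let $\pi^+$ denote $\pi^\circ$ followed by finishing for the revealed block, if there is one. For every state $z$,
\begin{equation}\label{eq:score}
\E_z\loss(\pi^+)-O(\epsilon)\ \le\ \E_z\score(\pi)\ \le\ \E_z\loss(\pi)+O(\epsilon).
\end{equation}
The first inequality is the guarantee for finishing. The second holds because any continuation costs at least $f_z(S,y)=f_{\bar z}(S,y)-\Delta$. In both, wrongly revealed blocks contribute at most $(B+1)\epsilon^2$.

Apply \eqref{eq:score} and Lemma~\ref{lem:transfer} to an optimal policy for $\nu$, truncated at budget $B$. This shows that the optimum for $\nu_M$ is at most $\OPT+O(\epsilon)$. Now let $\pi$ be Bundled Search for $\nu_M$, so that $\pi^+$ is Quantile Search. Applying them again gives $\E_\nu\loss(\pi^+)\le\E_{\nu_M}\loss(\pi)+O(\epsilon)\le\OPT+O(\epsilon)$, as required.

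\section{Screened search}\label{sec:screen}

An instance fails to be tame when some boxes offer much information, or a good chance of a low value, for very little. In this section we open such boxes at the start. If there are many, a cheap subset of them settles the corresponding question. If there are few, we can afford them all.

\begin{lemma}\label{lem:screen}
There is a number $K$, depending only on $\epsilon$ for affiliated instances and only on $m$ and $\epsilon$ in general, with the following property. We can efficiently find a set $T$ with $c_T\le\epsilon$ and, from its outcomes, produce one of these reports:
\begin{enumerate}
\item[(1)] a set of states on which the remaining instance is $K$-tame;
\item[(2)] a block of Lemma~\ref{lem:witness}, for affiliated instances only;
\item[(3)] failure.
\end{enumerate}
The probability of failure, or of a report that does not contain $Z$, is at most $\epsilon^2$.
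\end{lemma}

\myparagraph{Algorithm Screened Search.} Open $T$. In case (1), condition the posterior on the reported set and run Quantile Search if the instance is affiliated, or Bundled Search otherwise. In case (2), finish for the block. In case (3), or if the reported set has posterior probability zero, stop.

\begin{theorem}\label{thm:additive}
With an outside option at most $1$, Screened Search has expected loss at most $\OPT+O(\epsilon)$. Its running time is as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Let $V$ be the optimal remaining loss given the outcomes of $T$. Then $\E V\le\OPT$, because an optimal policy can be replayed with these outcomes for free.

Condition on the outcomes of $T$. In case (1), let $p$ be the posterior probability of the reported set, and let $V'$ be the optimum after conditioning on it. Losses are nonnegative, so $pV'\le V$. Hence the states in the report contribute at most $V+O(\epsilon)$. In case (2) we have $V\ge\E f_Z(S,y)$, so the states in the block contribute at most $V+\E\Delta+\epsilon$.

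Now average over the outcomes of $T$. Lemma~\ref{lem:witness} bounds the contribution of $\Delta$ by $2\epsilon$. Wrong reports and failure contribute at most $(2B+1)\epsilon^2$, and $T$ costs at most $\epsilon$.
\end{proof}

\section{Staged search}\label{sec:stage}

We return to the original problem, which has no outside option. The algorithm pretends to have one, and raises it whenever it fails to find an equally good real value. Outside options are also used in \cite{CGMT}. To lose only a factor $1+\epsilon$ we space them widely and shift them at random, as in Sitters' scheme for minimum latency \cite{Sit}.

\myparagraph{Algorithm Staged Search.} Let $a$ be the least positive cost or value; if there is none, the problem is trivial. Let $R=2^{1/\epsilon}$, draw $\sigma$ uniformly from $\{0,\dots,1/\epsilon-1\}$, and put $\tau_j=a2^{-\sigma}R^j$.
\begin{enumerate}
\item Open all boxes of cost zero, and stop if a value $0$ appears.
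\item For $j=1,2,\dots$, consider the unopened boxes, the current posterior and the outside option $\min\{y,\tau_j\}$. Run a policy for this instance with additive error at most $\epsilon\tau_{j-1}$. Stop if the best real value now satisfies $y\le\tau_j$.
\end{enumerate}

The remaining instance has the same states, and it is affiliated if the original one is. After dividing costs and values by $\tau_j$, the required error is $\epsilon/R$, so Theorem~\ref{thm:additive} supplies the policy. Once $\epsilon\tau_{j-1}$ exceeds the sum of all costs and the largest value, we open every box instead. This meets the requirement and ends the run, so there are polynomially many stages.

\begin{theorem}\label{thm:stage}
Staged Search has expected loss at most $(1+20\epsilon)\OPT$.
\end{theorem}

Rescaling $\epsilon$ gives Theorem~\ref{thm:main}.

\section{Open problems}

Our dependence on $\epsilon$ is far from practical. It would be valuable to have a simple rule with a small constant ratio for affiliated values, and to know whether a fully polynomial scheme exists for two states.

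Replacing a reward $r$ by the value $1-r$, Theorem~\ref{thm:additive} gives additive error $O(\epsilon)$ for maximizing the best reward minus the costs, when rewards lie in $[0,1]$. We do not know whether a multiplicative guarantee is possible for that objective. We also do not know whether \eqref{eq:mlr} can be weakened to first-order stochastic dominance, which is all that Lemma~\ref{lem:witness} uses.

\begin{thebibliography}{99}\small
\bibitem{Adam} K. Adam. Learning while searching for the best alternative. \emph{J. Economic Theory}, 2001.
\bibitem{BHZ} N. Bansal, Z. Huang and Z. Zhu. Optimal 4-approximation for the correlated Pandora's problem. \emph{FOCS}, 2025.
\bibitem{BC} H. Beyhaghi and L. Cai. Recent developments in Pandora's box problem: variants and applications. \emph{SIGecom Exchanges}, 2023.
\bibitem{BS} S. Bikhchandani and S. Sharma. Optimal search with learning. \emph{J. Economic Dynamics and Control}, 1996.
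\bibitem{CGMT} S. Chawla, E. Gergatsouli, J. McMahan and C. Tzamos. Approximating Pandora's box with correlations. \emph{APPROX}, 2023. arXiv:2108.12976.
\bibitem{CGTTZ} S. Chawla, E. Gergatsouli, Y. Teng, C. Tzamos and R. Zhang. Pandora's box with correlations: learning and approximation. \emph{FOCS}, 2020.
\bibitem{FLT} U. Feige, L. Lov\'asz and P. Tetali. Approximating min sum set cover. \emph{Algorithmica}, 2004.
\bibitem{FLX} H. Fu, J. Li and P. Xu. A PTAS for a class of stochastic dynamic programs. \emph{ICALP}, 2018.
\bibitem{GT} E. Gergatsouli and C. Tzamos. Weitzman's rule for Pandora's box with correlations. \emph{NeurIPS}, 2023.
\bibitem{KR} S. Karlin and H. Rubin. The theory of decision procedures for distributions with monotone likelihood ratio. \emph{Ann. Math. Statist.}, 1956.
\bibitem{KMN} M. Kearns, Y. Mansour and A. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. \emph{Machine Learning}, 2002.
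\bibitem{KWW} R. Kleinberg, B. Waggoner and E. G. Weyl. Descending price optimally coordinates search. \emph{EC}, 2016.
\bibitem{Kry} N. V. Krylov. Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. \emph{Electron. J. Probab.}, 1999.
\bibitem{LeCam} L. Le Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.
\bibitem{LY} J. Li and W. Yuan. Stochastic combinatorial optimization via Poisson approximation. \emph{STOC}, 2013.
\bibitem{MW} P. Milgrom and R. Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 1982.
\bibitem{MR} M. Molinaro and R. Ravi. Geometry of online packing linear programs. \emph{ICALP}, 2012.
\bibitem{Rot} M. Rothschild. Searching for the lowest price when the distribution of prices is unknown. \emph{J. Political Economy}, 1974.
\bibitem{SS} D. Segev and S. Singla. Efficient approximation schemes for stochastic probing and prophet problems. \emph{EC}, 2021.
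\bibitem{Sit} R. Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. \emph{SODA}, 2014.
\bibitem{Wei} M. Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 1979.
\end{thebibliography}

\appendix

\section{Hellinger distance and monotone likelihood ratios}\label{app:facts}

We use the following standard facts. We have $h(P,Q)=\frac12\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$, so $\sqrt h$ is a metric. The function $h$ is convex in each argument, and $\TV(P,Q)\le\sqrt{2h(P,Q)}$. The \emph{affinity} $1-h$ is multiplicative over products, so $h$ is subadditive over them. For any event $E$, the triangle inequality gives $\sqrt{Q(E)}\le\sqrt{P(E)}+\sqrt{2h(P,Q)}$, and hence
\begin{equation}\label{eq:event}
Q(E)\le2P(E)+4h(P,Q).
\end{equation}

\begin{lemma}\label{lem:mlr}
Let $(P_z)$ satisfy \eqref{eq:mlr}, and let $z\le z'\le z''$.
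\begin{enumerate}
\item[(i)] $P_{z'}$ stochastically dominates $P_z$.
\item[(ii)] $P_z(x)\ge P_z(\ge x)\,P_{z'}(x)$ and $P_{z'}(x)\ge P_{z'}(\le x)\,P_z(x)$ for all $x$.
\item[(iii)] $1-h(P_z,P_{z''})\le(1-h(P_z,P_{z'}))(1-h(P_{z'},P_{z''}))$. In particular, $h$ does not decrease when two states move apart.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), sum \eqref{eq:mlr} over all $x$ below a threshold and all $x'$ at or above it. For (ii), summing over $x'\ge x$ gives $P_z(x)P_{z'}(\ge x)\ge P_z(\ge x)P_{z'}(x)$, and the other inequality is symmetric.

For (iii), let $a,b,c$ be the square roots of the three probability vectors. The Binet--Cauchy identity states that
\[
\langle a,b\rangle\langle b,c\rangle-\langle a,c\rangle\langle b,b\rangle=\sum_{x<x'}(a_xb_{x'}-a_{x'}b_x)(b_xc_{x'}-b_{x'}c_x).
\]
Every factor on the right is nonnegative by \eqref{eq:mlr}, and $\langle b,b\rangle=1$.
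\end{proof}

\section{Proof of Lemmas \ref{lem:delete} and \ref{lem:types}}

\begin{proof}[Proof of Lemma \ref{lem:delete}]
Impose budget $b=\eta^{-1/4}$ on the policy. Then run it with the outcomes of $D$ drawn from state $1$. In any state $z$, the real and simulated outcomes can be coupled to agree except with probability $\sqrt{2K\eta}$. The real ones contain a value below $y_0$ with probability at most $K\eta$. Outside these events, the two runs make the same decisions and end with the same best value. Both losses are always at most $b+1$. So we can take $\omega(\eta)=1/b+(b+1)(\sqrt{2K\eta}+K\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:types}]
Fix $y$ and $\lambda$ with $\|\lambda\|=1$. For a positive vector $\rho$ let
\[
\gamma(\rho)=(\cS g)(\lambda\circ\rho,y)=\int g(\lambda\circ w,y)\prod_z\frac{\varphi(w_z/\rho_z)}{\rho_z}\,dw.
\]
Differentiating under the integral shows that on $[1/2,3/2]^m$ the derivatives of $\gamma$ up to order three are at most a constant times $|g|_*$.

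For box $i$, let $p(x)=\frac1m\sum_zP_{i,z}(x)$. For $p(x)>0$, let $\rho(x)=P_i(x)/p(x)\in[0,m]^m$ and $d(x)=\rho(x)-\one$. Since $\sum_xp(x)d(x)=0$, homogeneity gives
\[
((\cA_i-I)\cS g)(\lambda,y)=\sum_xp(x)\,e(\rho(x),v(x)),
\]
where
\[
e(\rho,v)=(\cS g)(\lambda\circ\rho,\min\{y,v\})-\gamma(\one)-\nabla\gamma(\one)\cdot(\rho-\one).
\]
The function $e$ does not depend on $i$, and $|e|$ is at most a constant times $|g|_*$.

For $z\ne z'$ we have $(\sqrt{P_{i,z}}+\sqrt{P_{i,z'}})^2\le2mp$ pointwise. Therefore $\sum_x(P_{i,z}-P_{i,z'})^2/p\le4m\,h_i(z,z')$. By convexity of the square and tameness,
\begin{equation}\label{eq:mass}
\sum_xp(x)\bigl(\|d(x)\|_2^2+\one\{v(x)<y_0\}\bigr)\le K'c_i,\qquad K'=(4m^2+1)K.
\end{equation}

Given $r\in(0,1/2]$, call $x$ \emph{minor} if $v(x)\ge y_0$ and $\|d(x)\|_2\le r$, and \emph{major} otherwise. By \eqref{eq:mass}, the major outcomes have $p$-mass at most $K'c_i/r^2$. For a minor outcome, Taylor's theorem shows that $e$ equals $\frac12d^{\top}\nabla^2\gamma(\one)d$, up to a constant times $|g|_*r\|d\|_2^2$. Taking $r=1/2$ proves the first claim.

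Now let $g$ be a value function, so $|g|_*\le1$. Choose a constant $r$ for which the Taylor errors sum to at most $\epsilon c_i/8$. Then divide $[0,m]^m$ into constantly many cells, on each of which every $e(\cdot,v)$ varies by at most $\epsilon r^2/(8K')$. By \eqref{eq:modulus}, one grid works for all value functions $g$ and all $\lambda$ and $y$.

The \emph{signature} $s_i$ lists the matrix $\sum_{x\text{ minor}}p(x)d(x)d(x)^\top$ and, for each cell and value, the $p$-mass of the major outcomes with that cell and value. We have shown that
\[
\bigl|((\cA_i-I)\cS g)(\lambda,y)-\langle\alpha,s_i\rangle\bigr|\le\epsilon c_i/4,
\]
where $\alpha$ does not depend on $i$ and has entries bounded by a constant. By \eqref{eq:mass}, the vectors $s_i/c_i$ lie in a bounded set of constant dimension. Round them to a grid so fine that $\langle\alpha,\cdot\rangle$ varies by at most $\epsilon/2$ within a grid cell. The rounded vector is the type of the box.
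\end{proof}

\section{Proof of Lemma \ref{lem:prefix}}

By Lemma~\ref{lem:delete} and \eqref{eq:eta}, discarding the remainders raises the optimum by at most $\epsilon$. We work with the boxes that are left.

Let class $r$ have $n_r$ bundles. For an integer vector $k$ with $0\le k_r\le n_r$, let $W_k(\lambda,y)$ be the least $\lambda$-loss of a bundled policy after the first $k_r$ bundles of each class $r$ are removed. The argument following \eqref{eq:modulus} shows that $W_k$ is a value function. Put $F_k=\cS W_k$.

Let $D$ be the next bundle of class $r$, and let $e_r$ be the $r$th unit vector. Then $W_k\le c_D\|\lambda\|+\cA_DW_{k+e_r}$. Applying $\cS$ gives
\begin{equation}\label{eq:bellman}
F_{k+e_r}-F_k\ \ge\ -c_D\|\lambda\|-(\cA_D-I)F_{k+e_r}.
\end{equation}
We will show that the $F_k$ satisfy a similar inequality for an arbitrary single box.

\myparagraph{Two estimates.} Suppose class $r$ consists of small boxes. A policy can open its next bundle and ignore the result, or simulate that bundle by Lemma~\ref{lem:delete}. Hence $|W_{k+e_r}-W_k|_*\le\omega(2\eta)+2\eta$. By Lemma~\ref{lem:types} and \eqref{eq:eta}, every box $i$ satisfies
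\begin{equation}\label{eq:shift}
|(\cA_i-I)(F_{k+e_r}-F_k)|_*\le\epsilon c_i.
\end{equation}

Next, if a box $i$ and a bundle $D$ belong to the same class, then for every $k$,
\begin{equation}\label{eq:rate}
\Bigl|\frac{(\cA_D-I)F_k}{c_D}-\frac{(\cA_i-I)F_k}{c_i}\Bigr|_*\le2\epsilon.
\end{equation}
For large boxes this is Lemma~\ref{lem:types}. For small boxes, order $D$ and let $D_j$ be the part that precedes $j$. Telescoping gives
\[
(\cA_D-I)F_k=\sum_{j\in D}(\cA_j-I)F_k+\sum_{j\in D}(\cA_j-I)\cS(\cA_{D_j}W_k-W_k).
\]
Here $\cA_{D_j}W_k$ is the optimal bundled loss after seeing a free, conditionally independent copy of the outcomes of $D_j$. So Lemma~\ref{lem:delete} gives $|\cA_{D_j}W_k-W_k|_*\le\omega(2\eta)$, and the second sum has norm at most $\epsilon c_D$. Applying Lemma~\ref{lem:types} to the first sum proves \eqref{eq:rate}.

\myparagraph{The potential.} Give each large box weight $w_i=1$, and each small box weight $w_i=c_i/((1+\delta)\eta)$. Class $r$ has total weight at most $n_r$. Every bundle $D$ in the class of $i$ satisfies
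\begin{equation}\label{eq:weight}
|w_ic_D-c_i|\le\delta c_i.
\end{equation}
During the run of an arbitrary policy, let $u_r$ be the weight opened so far in class $r$. Let $U$ have independent coordinates uniform on $[0,1)$, and define $\Phi_u=\E_UF_{\lfloor u+U\rfloor}$.

Suppose the policy opens box $i$ of class $r$, so that $u$ becomes $u'=u+w_ie_r$. We claim that
\begin{equation}\label{eq:drift}
\cA_i\Phi_{u'}-\Phi_u\ge-(1+6\epsilon)c_i\qquad\text{when }\|\lambda\|=1.
\end{equation}
Fix $\lambda$, $y$ and all coordinates of $U$ except $U_r$. Put $k=\lfloor u+U\rfloor$ and $k'=\lfloor u'+U\rfloor$. Then $k'=k+e_r$ with probability $w_i$, and $k'=k$ otherwise.

Let $k^0$ be $k'$ with its $r$th coordinate replaced by $\lfloor u'_r\rfloor$. Let $G$ be the value of $(\cA_i-I)F_{k^0}/c_i$ at $(\lambda,y)$. This number does not depend on $U_r$, and $|G|\le C$. For a class of large boxes $k'=k^0$, and for a class of small boxes $k'\in\{k^0,k^0+e_r\}$. By \eqref{eq:shift}, in both cases $(\cA_i-I)F_{k'}/c_i$ is within $\epsilon$ of $G$.

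If $k'\ne k$, let $D$ be the bundle between them. By \eqref{eq:bellman}, \eqref{eq:rate} and \eqref{eq:weight},
\[
F_{k'}-F_k\ \ge\ -c_D(1+G+3\epsilon)\ \ge\ -\frac{c_i}{w_i}(1+G+5\epsilon),
\]
where we used $\delta(1+C+3\epsilon)\le2\epsilon$. Now write $\cA_iF_{k'}-F_k=(\cA_i-I)F_{k'}+(F_{k'}-F_k)$ and average over $U_r$. The result is at least $c_i(G-\epsilon)-c_i(1+G+5\epsilon)$, which proves \eqref{eq:drift}.

Evaluate $\Phi_u$ at the current posterior and best value. By \eqref{eq:drift}, this quantity plus $1+6\epsilon$ times the spending is a submartingale. At the end of the run $\Phi_u\le y$. At the start $\Phi_0=F_0\ge(1-\epsilon)W_0$, because $W_0$ is homogeneous and nondecreasing in $\lambda$. Taking the policy to be optimal gives
\[
(1-\epsilon)W_0(\nu,y_0)\le(1+6\epsilon)(\OPT+\epsilon).
\]
Since $\OPT\le1$, the lemma follows. \qed

\section{Proof of Lemma \ref{lem:witness}}

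We use the solution of the independent case \cite{Wei,KWW}. For a known state $z$, let $v_i$ be the value of box $i$, and define its index $\sigma_{i,z}$ by $\E_z(\sigma_{i,z}-v_i)^+=c_i$. From every $(S,y)$ it is optimal to open the box of least index if that index is below $y$, and to stop otherwise. The optimal loss is the expectation of the minimum of $y$ and the numbers $\max\{v_i,\sigma_{i,z}\}$, $i\in S$. Equivalently,
\[
f_z(S,y)=\int_0^y\prod_{i\in S}(1-a_{i,z}(\theta))\,d\theta,\qquad a_{i,z}(\theta)=P_{i,z}(v\le\theta)\,\one\{\sigma_{i,z}\le\theta\}.
\]
By stochastic dominance, $\sigma_{i,z}$ is nondecreasing in $z$ and $a_{i,z}(\theta)$ is nonincreasing in $z$. In particular $\Delta\ge0$.

Let $A_z(\theta)=\sum_{i\in[n]}a_{i,z}(\theta)$ and $\psi(z)=\int_0^1\min\{B+1,A_z(\theta)\}\,d\theta$. The function $\psi$ is nonincreasing and computable in polynomial time. The blocks are the level sets of $\lfloor\psi/\epsilon\rfloor$. There are at most $(B+1)/\epsilon+1\le3/\epsilon^2$ of them.

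Part (i) follows by induction on $|S|$. If the policy for $\bar z$ stops, there is nothing to prove. If it opens box $i$, its loss in state $z$ is at most
\[
c_i+\E_zf_{\bar z}(S\setminus i,\min\{y,v_i\})\le c_i+\E_{\bar z}f_{\bar z}(S\setminus i,\min\{y,v_i\})=f_{\bar z}(S,y),
\]
because $f_{\bar z}$ is nondecreasing in $y$.

For (ii), write $\Delta=\int_0^1\Delta_\theta\,d\theta$, where
\[
\Delta_\theta=\one\{y>\theta\}\Bigl(\prod_{i\in S}(1-a_{i,\bar z}(\theta))-\prod_{i\in S}(1-a_{i,z}(\theta))\Bigr).
\]
Fix $\theta$. In state $z$, the process $\one\{y>\theta\}\prod_{i\in S}(1-a_{i,\bar z}(\theta))$ is a supermartingale under every policy, since $P_{i,z}(v>\theta)\le1-a_{i,\bar z}(\theta)$. So if $A_{\bar z}(\theta)\ge B$, then $\E_z\Delta_\theta\le e^{-B}\le\epsilon$. Otherwise,
\[
\Delta_\theta\le\min\{1,A_z(\theta)-A_{\bar z}(\theta)\}\le\min\{B+1,A_z(\theta)\}-\min\{B+1,A_{\bar z}(\theta)\}.
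\]
Integrating gives $\E_z\Delta\le\epsilon+\psi(z)-\psi(\bar z)\le2\epsilon$. \qed

\section{Proof of Lemmas \ref{lem:censor} and \ref{lem:transfer}}

\begin{proof}[Proof of Lemma \ref{lem:censor}]
We drop the index $i$ from the laws.

\myparagraph{Wrong blocks.} Consider a sharp box, a block $J$, and a state $z$ below $J$. For each outcome $x$ assigned to $J$, Lemma~\ref{lem:mlr}(ii) gives $P_z(>x)\le(1-p^*(x))P_z(\ge x)$. Apply this to all such outcomes that precede the first one revealing $J$. It follows that $J$ is revealed with probability at most $e^{-L}$. States above $J$ are symmetric. A policy of budget $B$ opens at most $8KB$ sharp boxes, so it sees a wrong block with probability at most $8KB\beta e^{-L}\le\epsilon^2$.

\myparagraph{Order.} Let $x<x'$, and let $z$ maximize $P_z(x)$. For $u<z$, \eqref{eq:mlr} gives $P_u(x')P_z(x)\le P_u(x)P_z(x')\le P_z(x)P_z(x')$, so $P_u(x')\le P_z(x')$. Thus the largest maximizing state is nondecreasing in the outcome. Since $v$ is also nondecreasing, censoring merges intervals of outcomes, and this preserves \eqref{eq:mlr}.

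\myparagraph{Sharp boxes.} The non-revealing outcomes of one block have total $p^*$-weight at most $2(L+1)$, and there are at most $\beta(B+1)$ merged outcomes. Hence
\[
\sum_x\max_z\tilde P_z(x)\le G,\qquad\text{where } G=\beta(2L+B+3).
\]
Take $Q_i$ proportional to $\max_z\tilde P_z$. Then the sum in (i) is at most $G$.

We claim that the sum in (ii) is less than $G(2\ln(G+1)+1)$. Otherwise, since each term is at most $1$, the sequence contains $G$ consecutive segments, each with sum at least $2\ln(G+1)$. By Lemma~\ref{lem:mlr}(iii), their $G+1$ endpoints have pairwise affinities at most $(G+1)^{-2}$. The maximum of nonnegative numbers is at least their sum minus the sum of their pairwise minima, and $\min\{p,q\}\le\sqrt{pq}$. This gives $\sum_x\max_z\tilde P_z(x)\ge G+1/2$, a contradiction.

Both sums are therefore bounded in terms of $G$. As $c_i>1/(8K)$, both are at most $C'c_i$ for a suitable $C'$.

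\myparagraph{Other boxes.} Here $h_i(1,m)\le Kc_i\le1/8$. By Lemma~\ref{lem:mlr}(iii), the sum in (ii) is at most $-\ln(1-h_i(1,m))\le2Kc_i$.

For (i), take $Q_i=(P_1+P_m)/2$. We have $\TV(P_1,P_m)\le1/2$, so Lemma~\ref{lem:mlr}(ii) gives
\[
2Q_i(x)\ge P_z(x)\bigl(P_1(\ge x)+P_m(\le x)\bigr)\ge P_z(x)/2.
\]
Thus $(\sqrt{P_z}+\sqrt{Q_i})^2\le9Q_i$. By convexity of $h$,
\[
\sum_x\frac{P_z(x)^2}{Q_i(x)}-1=\sum_x\frac{(P_z(x)-Q_i(x))^2}{Q_i(x)}\le18\,h(P_z,Q_i)\le18Kc_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
It suffices to treat deterministic $\pi$. The policy $\pi^\circ$ can be run on censored outcomes, and the score is a function of its censored transcript with values in $[0,B+1]$. Let $\mathbb{P}_z$ be the law of this transcript in state $z$. Let $\mathbb{Q}$ be its law when the boxes have independent outcomes with laws $Q_i$.

Let $\ell^z_j$ be the likelihood ratio of $\mathbb{P}_z$ to $\mathbb{Q}$ after $j$ openings, and let $\ell^z$ be its final value. Under $\mathbb{Q}$ this process is a martingale. By Lemma~\ref{lem:censor}(i), its square times $\exp(-C'\cdot\text{spending})$ is a supermartingale, so $\E_{\mathbb{Q}}(\ell^z)^2\le e^{C'B}$.

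Let $i_1,i_2,\dots$ be the boxes opened, and put $D(z,z')=\sum_j\tilde h_{i_j}(z,z')\le C'B$. At step $j$, the process $(\ell^z_j\ell^{z'}_j)^{1/2}$ is multiplied in conditional expectation by $1-\tilde h_{i_j}(z,z')$. Therefore
\begin{align*}
h(\mathbb{P}_z,\mathbb{P}_{z'})
&=\E_{\mathbb{Q}}\sum_j\sqrt{\ell^z_{j-1}\ell^{z'}_{j-1}}\;\tilde h_{i_j}(z,z')\\
&\le\E_{\mathbb{Q}}\Bigl[\frac{\ell^z+\ell^{z'}}2\,D(z,z')\Bigr]
\ \le\ \sqrt{e^{C'B}\,C'B\;\E_{\mathbb{Q}}D(z,z')}.
\end{align*}
The first inequality uses the arithmetic--geometric mean inequality and the martingale property, since $i_j$ is determined before step $j$. The second is Cauchy--Schwarz.

Couple the two priors by $Z=\zeta(U)$ and $Z'=\zeta(\lceil MU\rceil/M)$, with $U$ uniform on $(0,1]$. Put $z_0=1$ and $z_k=\zeta(k/M)$. By Lemmas~\ref{lem:mlr}(iii) and~\ref{lem:censor}(ii), every box satisfies
\[
\E_U\tilde h_i(Z,Z')\le\frac1M\sum_{k=1}^M\tilde h_i(z_{k-1},z_k)\le\frac{C'c_i}M.
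\]
Under $\mathbb{Q}$, the set of opened boxes does not depend on $U$. Hence $\E_U\E_{\mathbb{Q}}D(Z,Z')\le C'B/M$, and Jensen's inequality gives
\[
\E_U\TV(\mathbb{P}_Z,\mathbb{P}_{Z'})\le\bigl(2C'Be^{C'B/2}M^{-1/2}\bigr)^{1/2}.
\]
Choose $M$ so that this is at most $\epsilon^2$. The expected scores then differ by at most $(B+1)\epsilon^2\le2\epsilon$.
\end{proof}

\section{Proof of Lemma \ref{lem:screen}}

We will use at most $t$ weight vectors $w\in[0,1]^n$, where $t=\beta(B+5)$ for affiliated instances and $t=m(m+B+1)$ in general. Choose an integer $L_0$ with $te^{-L_0}\le\epsilon^2$, and let $K_0=t(L_0+1)/\epsilon$.

Box $i$ is a \emph{bargain} for $w$ if $w_i\ge K_0c_i$. The vector $w$ is \emph{rich} if its bargains have total weight at least $L_0$. In that case let $T(w)$ be a set of bargains with total weight in $[L_0,L_0+1]$. Otherwise let $T(w)$ contain all bargains. The set $T$ is the union of the sets $T(w)$ that we use. It costs at most $t(L_0+1)/K_0=\epsilon$. If we use a vector $w$ that is not rich, then $w_i<K_0c_i$ for all $i\notin T$.

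There are two kinds of vectors. For a state $s$ and $\theta\in\{0,\epsilon,\dots,1\}$, the \emph{value vector} has entries $P_{i,s}(v\le\theta)$. For states $s$ and $z$, the \emph{distance vector} has nonnegative rational entries in $[h_i(s,z)-c_i,\,h_i(s,z)]$. Each rich vector gives a test.
\begin{itemize}
\item For a rich value vector, the probability in state $s$ that $T(w)$ shows no value at most $\theta$ is at most $e^{-L_0}$.
\item For a rich distance vector, the laws of the outcomes of $T(w)$ in states $s$ and $z$ have affinity at most $e^{-L_0}$. So choosing the state of larger likelihood errs with probability at most $e^{-L_0}$ in either state.
\end{itemize}

\myparagraph{General instances.} For every state $s$, use all its value vectors and distance vectors. Call $z$ \emph{near} $s$ if their distance vector is not rich. A value test of $s$ that finds no value at most $\theta$ declares $Z\ne s$. A likelihood test declares that $Z$ is not the losing state. With probability at least $1-\epsilon^2$, all declarations are true.

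Say that $s$ \emph{passes} if none of its own tests excludes it. If some state passes, report the states near the first one that does, and otherwise report failure. If all declarations are true, then $Z$ passes, and $Z$ is near every state that passes. So the report contains $Z$.

\myparagraph{Affiliated instances.} Let $s$ range only over the largest states of the blocks. Let $[l,r]$ be the maximal interval around $s$ in which no state has a rich distance vector with $s$, and call these states near $s$. Use the value vectors of $s$, and its distance vectors with those of $l-1,l,r,r+1$ that exist.

A value test that finds no value at most $\theta$ now declares $Z>s$. A likelihood test between states $u<u'$ declares $Z>u$ if the product of the ratios $P_{i,u'}(x_i)/P_{i,u}(x_i)$ is at least $1$, and declares $Z<u'$ otherwise. By \eqref{eq:mlr} each ratio is nondecreasing in $x_i$. Extend it monotonically to outcomes where it is $0/0$, and set $0\cdot\infty=0$. These conventions matter with probability zero in states $u$ and $u'$.

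The tests are monotone in the outcomes. As in \cite{KR}, stochastic dominance therefore extends their error bounds to all states: each test makes a false declaration with probability at most $e^{-L_0}$. Again all declarations are true with probability at least $1-\epsilon^2$.

Say that $s$ passes if none of its own tests declares $Z>s$ or $Z<s$. If some $s$ passes, report $[l,r]$ for the first such $s$; its declarations imply $Z\in[l,r]$. If none passes, the declarations compare $Z$ with the largest state of every block, so they determine the block of $Z$. Report that block, or report failure if the declarations are inconsistent.

\myparagraph{Tameness.} In either setting, suppose that $s$ passes, and let $i\notin T$. Every $z$ near $s$ satisfies $h_i(s,z)\le(K_0+1)c_i$. In the affiliated case this follows from the bounds at $l$ and $r$ and from Lemma~\ref{lem:mlr}(iii). Hence any two reported states satisfy $h_i(z,z')\le4(K_0+1)c_i$.

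Let $y$ be the best value after opening $T$. If $y>0$, the value vector for $s$ and $y-\epsilon$ is not rich, since otherwise $s$ would not pass. So $P_{i,s}(v<y)\le K_0c_i$, which also holds trivially if $y=0$. By \eqref{eq:event}, every reported state satisfies $P_{i,z}(v<y)\le6(K_0+1)c_i$. We can take $K=6(K_0+1)$. \qed

\section{Proof of Theorem \ref{thm:stage}}

Draw all outcomes in advance, and let $X$ be the loss of a fixed optimal policy on them, so $\E X=\OPT$. Fix the shift $\sigma$ for now. Let $E_j$ be the event that the algorithm has not stopped after stage $j$, where step 1 counts as stage $0$. On $E_0$ we have $X\ge a\ge\tau_0$, since the optimal policy pays a positive cost or accepts a positive value.

Let $Y_j$ be the spending in stage $j$ plus $\min\{y,\tau_j\}$ at its end. This minimum is $\tau_j$ in every stage but the last, so the loss of the algorithm equals
\begin{equation}\label{eq:telescope}
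\tau_0\one_{E_0}+\sum_{j\ge1}\one_{E_{j-1}}(Y_j-\tau_{j-1}).
\end{equation}

At any point of stage $j$ we could \emph{replay} the optimal policy from its beginning with a limit $b$. This uses known outcomes for free, and quits just before the optimal policy's own spending would exceed $b$. With the outside option of stage $j$, the replay has loss at most $X$ if $X\le b$, and at most $b+\tau_j$ always.

Compare the policy of stage $j$ with a replay with limit $\tau_j$. Conditioned on the history before the stage,
\[
\E Y_j\le\E\bigl[\min\{X,\tau_j\}+\tau_j\one\{X>\tau_j\}\bigr]+\epsilon\tau_{j-1}.
\]
On $E_0$ we have $\tau_0+\sum_{j\ge1}(\min\{X,\tau_j\}-\tau_{j-1})^+=X$. Put $b_j=\tau_j\Pr(E_j)$. By \eqref{eq:telescope}, the expected loss is at most
\begin{equation}\label{eq:three}
\OPT+\E\sum_{j\ge1}\tau_j\one\{X>\tau_j\}+\epsilon\sum_{j\ge0}b_j.
\end{equation}

To bound the last term, extend the policy of stage $j\ge1$ as follows: on $E_j$, run a replay with limit $\tau_j/2$ instead of taking the outside option. This saves at least $\frac12\tau_j\one_{E_j}-\tau_j\one\{X>\tau_j/2\}$. The policy of the stage is within $\epsilon\tau_{j-1}$ of optimal, so the expected saving is at most $\epsilon\tau_{j-1}\Pr(E_{j-1})$. Therefore
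\[
b_j\le2\tau_j\Pr(X>\tau_j/2)+2\epsilon b_{j-1}.
\]
We have $b_0\le\OPT$ and $\sum_j\tau_j\one\{\tau_j<2X\}\le4X$. Only finitely many $b_j$ are nonzero, so summing gives $\sum_jb_j\le9\,\OPT+2\epsilon\sum_jb_j$. As $\epsilon\le1/4$, we get $\sum_jb_j\le18\,\OPT$.

Finally we average over $\sigma$. As $\sigma$ and $j$ vary, the numbers $\tau_j$ are distinct and of the form $a2^k$. Those below $X$ sum to at most $2X$, and each is used with probability $\epsilon$. The middle term of \eqref{eq:three} thus averages to at most $2\epsilon\OPT$, and the expected loss is at most $(1+20\epsilon)\OPT$. \qed

\end{document}
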